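\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ball}{\operatorname{Ball}}
\newcommand{\blur}{\operatorname{Blur}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\eps}{\varepsilon}

\title{The Trade-Off between Stretch and Update Time\\ for Dynamic Probabilistic Tree Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a better algorithm and a lower bound for maintaining a probabilistic tree embedding of a graph with $n$ nodes and at most $m$ edges under edge insertions and deletions. For every constant $i\ge2$ and polynomially bounded weights, Forster, Goranci, and Henzinger [SODA '21] obtained expected stretch $O(\log^{3i-2}n)$ with amortized update time $m^{1/i+o(1)}$. We reduce the stretch to $O(\log^i n)$ within the same time. If the graph only undergoes deletions, we obtain the optimal stretch $O(\log n)$ in almost linear total time.

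We then show that the exponent has to grow linearly with $i$. Every fully dynamic algorithm that maintains the tree explicitly in amortized time $m^{1/(i-1)-\eps}$ has expected stretch at least $(\log n)^{(i+1)/2-o(1)}$, even on sparse unweighted graphs and against an oblivious adversary. The exponent of our algorithm is thus within a factor of two of the best possible. In particular, stretch $O(\log n)$ requires update time $m^{1-o(1)}$, which is essentially the cost of recomputing from scratch, and polylogarithmic stretch requires polynomial update time.

The algorithm expresses the partitions of Fakcharoenphol, Rao, and Talwar through polylogarithmically many sets that only shrink over time. The lower bound rests on a sparse random graph over a high-dimensional torus in which many pairs of nodes are far apart, but in which no single tree is a few edge changes away from good cuts for most of these pairs.
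\end{abstract}

\section{Introduction}

Many optimization problems that are hard on graphs are easy on trees, and so it is useful to replace a graph by a tree that has roughly the same distances. A \emph{probabilistic tree embedding} is a random tree whose distances are never smaller than those of the graph and are larger by at most a factor $\alpha$ in expectation. The factor $\alpha$ is the \emph{expected stretch}. Following work of Alon et al.~\cite{AKPW95} and Bartal~\cite{Bar96}, Fakcharoenphol, Rao, and Talwar~\cite{FRT04} achieved the optimal value $\alpha=O(\log n)$. Such a tree can be sampled in time $O(m\log n)$~\cite{BGS17}.

Forster, Goranci, and Henzinger~\cite{FGH21} asked what can be achieved when the graph undergoes edge insertions and deletions and the algorithm has to report the changes to its tree after each update. For edge weights in $[1,W]$ and every integer $i\ge2$, they obtained expected stretch $(O(\log n))^{2i-1}(O(\log (nW)))^{i-1}$ with amortized update time $m^{1/i+o(1)}(O(\log(nW)))^{4i-3}$. To our knowledge this trade-off has not been improved since; see~\cite{GJK26,GHMY26} for recent accounts. The result one would most like to have is the static guarantee $O(\log n)$ together with a small update time.

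In this paper we improve the trade-off, and we prove that this ideal result is impossible. Our algorithm (Theorem~\ref{thm:main}) has
\[
\text{expected stretch } (O(\log n))^{i} \qquad\text{and amortized update time } m^{1/i+o(1)}(\log (nW))^{O(i)} .
\]
The stretch does not depend on $W$, and the time bound holds for every outcome of the random choices. For polynomial weights and update time $m^{1/2+o(1)}$, the stretch drops from $O(\log^4n)$ to $O(\log^2 n)$. In the decremental (deletions-only) setting it drops from $O(\log^2 n\log(nW))$ to the optimal $O(\log n)$ (Theorem~\ref{thm:decremental}).

Our lower bound (Theorem~\ref{thm:lower}) states that, for all constants $i\ge2$ and $\eps>0$,
\[
\text{amortized update time } n^{1/(i-1)-\eps} \qquad\text{forces expected stretch } \Omega\!\left(\frac{(\log n)^{(i+1)/2}}{(\log\log n)^{i-1}}\right)
\]
on unweighted graphs with at most $n$ edges. Hence the best stretch for update time $m^{1/i+o(1)}$ is $(\log n)^{\Theta(i)}$. The case $i=2$ shows that stretch $O(\log n)$ cannot be maintained polynomially faster than by recomputation. The theorem also covers growing $i$, and shows that the stretch or the update time must be $2^{\Omega(\sqrt{\log n}/\log\log n)}$. The bound is unconditional, because it only counts the edges that are removed from the tree. The algorithm may use Steiner nodes, unlimited computation, and free changes of the tree's edge weights.

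Two questions remain open. We do not determine the exact exponent, which lies between $(i+1)/2$ and $i$. Moreover, the lower bound concerns explicitly maintained trees, as in~\cite{FGH21}. It does not apply to data structures that only answer queries about an implicitly represented tree.

\paragraph{Technical contribution.} The paper has three parts.

(1) The decremental algorithm of~\cite{FGH21} only ever splits clusters, and it loses a factor $O(\log^2n)$ at each distance scale. We instead maintain a version of the random partition of C\u{a}linescu, Karloff, and Rabani~\cite{CKR04}, in which each node joins the first center, in a random order, that lies within a random radius. Its losses telescope over the scales~\cite{FRT04}. The difficulty is that only approximate distances can be maintained efficiently, and a small relative error already cuts short edges far too often. Blurry ball growing, due to Becker, Emek, and Lenzen~\cite{BEL20}, repairs this for a single set, and we observe that it can be run decrementally on sets that only shrink. Our clusters do not have this property, since they also gain nodes. We therefore bundle the centers into polylogarithmically many groups and encode the whole partition by polylogarithmically many shrinking sets. Giving later groups slightly smaller radii ensures that the errors of the different groups do not add up.

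(2) Each node changes its position in the resulting tree only polylogarithmically often. This is what the bootstrapping reduction of~\cite{FGH21} needs, and it yields the fully dynamic algorithm with one factor $O(\log n)$ for each of its $i$ levels.

(3) The lower bound starts from the following observation. If few edges of a tree are replaced, then the cut defined by an edge of the new tree consists of few intervals of a depth-first order of the old tree. An order of $N$ nodes carries only $O(N\log N)$ bits. We construct a sparse random graph with many more bits of entropy, so that such cuts behave as if all potential edges were present. With all potential edges present, certain pairs of nodes are joined by short straight routes through a torus. In the actual graph a path has too few choices to follow a straight line, and these pairs are farther apart by a factor of about $\sqrt{\log N}$. Two edge insertions reveal which pair matters, and the algorithm loses this factor. Substituting the graph into its own edges multiplies the losses.

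\subsection*{Related Work}

Spanning trees of low \emph{average} stretch were studied in the dynamic setting by Forster and Goranci~\cite{FG19} and by Chechik and Zhang~\cite{CZ20}, who achieve average stretch and update time $n^{o(1)}$. Our lower bound applies to spanning trees of low expected stretch, but makes no claim about average stretch. The distance oracle derived in~\cite{FGH21} has been superseded by oracles with constant stretch and update time $n^{\eps}$~\cite{FGNS23,HLS24}, which do not maintain a tree embedding.

For insertions and deletions of \emph{points} in Euclidean space, Goranci et al.~\cite{GJK26} maintain a tree embedding with stretch $O_\eps(\log n)$ in update time roughly $n^\eps$. Our lower bound shows that this has no counterpart for edge updates in graphs. Coester and Huang~\cite{CH26} prove lower bounds for embeddings under point updates when the embedded distances may not change or may only decrease. Banihashem et al.~\cite{BHK24} study embeddings of changing graphs into $\ell_p$.

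In the static setting, Becker, Emek, and Lenzen~\cite{BEL20} obtain stretch $O(\log^2n)$ from approximate shortest paths. Besides their blurring procedure, we use their idea of clustering the leftover nodes in independent repetitions. Friedrichs and Lenzen~\cite{FL18} obtain stretch $O(\log n)$ in parallel by a different method.

The ingredients of our hard instance have precedents. Straight lines in a lattice appear in lower bounds for shortcuts and spanners~\cite{Hes03,AB17}, randomly connected clouds in the integrality gap of Schwartz and Tur for $0$-extension~\cite{ST21}, recursive edge substitution in embedding lower bounds~\cite{GNRS04}, and epochs of geometrically decreasing length in the chronogram method~\cite{FS89}. Related static obstructions were recently found for contraction-based flow sparsifiers with Steiner nodes~\cite{CTY26} and for Lipschitz extension~\cite{CMMV26}. We do not use these results.

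\section{Preliminaries}

\paragraph{Basic Terminology.}
Input graphs $G=(V,E)$ are undirected, with $n$ nodes, at most $m$ edges, and weights in $[1,W]$. We write $d_G$ for the shortest-path distance, which is infinite between different components. For $U\subseteq V$ we let $\ball_G(U,r)=\{v: d_G(v,U)\le r\}$. A set \emph{cuts} an edge, or \emph{separates} a pair of nodes, if it contains exactly one of the two nodes, and $\partial S$ denotes the set of edges cut by $S$. Logarithms written as $\log$ are binary. Our algorithms may sample uniformly from a real interval.

\paragraph{Dynamic Tree Embeddings.}
We use the model of~\cite{FGH21}. A \emph{tree embedding} of $G$ is a weighted forest $T$ whose nodes include $V$ and which satisfies $d_T(u,v)\ge d_G(u,v)$ for all $u,v\in V$. Its other nodes are \emph{Steiner nodes}. If its trees are rooted, its \emph{height} is the largest number of edges on the \emph{root path} of a node, that is, on the path from the node to its root.

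A dynamic algorithm maintains a tree embedding of the current graph, and after each update reports the edges that enter or leave the forest. It has \emph{expected stretch} $\alpha$ if, for every update sequence fixed in advance and at every time, each edge $(u,v)$ of weight $w$ satisfies $\Ex[d_T(u,v)]\le\alpha w$. By the triangle inequality, this is equivalent to $\Ex[d_T(u,v)]\le \alpha\, d_G(u,v)$ for all pairs. Fully dynamic algorithms start from the empty graph. In the algorithms that we design, a node that is isolated in the graph is also isolated in the forest and is not stored.

An algorithm has \emph{amortized recourse} $\rho$ if, on every sequence of $t$ updates, with probability at least $1/2$ it removes at most $\rho t$ edges from the forest in total. An algorithm with amortized update time $\rho$, in expectation or with high probability, has amortized recourse $O(\rho)$.

\paragraph{Decremental Data Structures.}
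We use two known results.

\begin{theorem}[\cite{BPS21}]\label{thm:sssp}
For every $\eps\ge1/\log^{O(1)}n$ there is a deterministic algorithm that explicitly maintains $(1+\eps)$-approximate distances from a fixed source to all nodes of an undirected graph undergoing edge deletions, in total time $m^{1+o(1)}\log^{O(1)}W$.
\end{theorem}

The second result is deterministic dynamic connectivity~\cite{HLT01}. By renaming the smaller side whenever a component splits, it maintains a name for the component of every node of a decremental graph in total time $(m+n)\log^{O(1)}n$. The name stored at a node changes at most $\log n$ times.

\section{Decremental Tree Embedding}

In this section the graph only undergoes deletions. We first grow balls around shrinking sets, then combine such sets into a partition for one distance scale, and finally combine the scales into a tree.

We discard initially isolated nodes, so that $n=O(m)$, and we assume that $n$ exceeds a suitable constant. A set of nodes that changes over time is \emph{shrinking} if it never gains an element. Our data structures take shrinking sets as input and produce shrinking sets as output. After a deletion they are updated in the order in which they are defined. All random choices are made at initialization, and all probabilities refer to an arbitrary fixed time.

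\subsection{Growing Balls around Shrinking Sets}

In this subsection edge weights are arbitrary non-negative numbers.

\begin{lemma}\label{lem:ball}
Given a shrinking set $U$, a radius $r>0$, and $\eps\in(0,1)$ with $\eps\ge1/\log^{O(1)}n$, we can deterministically maintain a shrinking set $U'$ with
$\ball(U,(1-\eps)r)\subseteq U'\subseteq\ball(U,r)$
in total time $m^{1+o(1)}$.
\end{lemma}

\begin{proof}
Add a source with an edge of weight zero to each node of $U$, and delete this edge when the node leaves $U$. Discard the edges heavier than $r$. Replace each remaining weight by the next strictly larger multiple of $\eps r/(2n)$. The ratio of any two weights is now $O(n/\eps)$. Run the algorithm of Theorem~\ref{thm:sssp} with error $\eps/2$, and let $U'$ be the set of nodes whose estimate has never exceeded $r$.

The estimate of $v$ is at least $d(v,U)$, which gives the second inclusion. If $d(v,U)\le(1-\eps)r$, then this also held at all earlier times. Rounding lengthens a simple path by at most $\eps r/2$, so the estimate has always been at most $(1+\eps/2)(1-\eps/2)r\le r$.
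\end{proof}

The next lemma is a decremental version of blurry ball growing. The procedure and its analysis follow~\cite{BEL20}. We give the proof because we also need edges of weight zero.

\begin{lemma}\label{lem:blur}
Let $\eta>0$ and suppose that every edge weight is zero or at least $\eta/n$. Given a shrinking set $U$ whose evolution is fixed in advance, we can maintain, in total time $m^{1+o(1)}$, a random shrinking set $\blur(U)$ with $U\subseteq\blur(U)\subseteq\ball(U,\eta)$ that cuts an edge of weight $w$ with probability $O(w/\eta)$.
\end{lemma}

\begin{proof}
Let $\xi=1/\lceil\log n\rceil\le 1/2$, $K=\lceil \log n\rceil+1$, and $\eta_k=\xi^{k-1}\eta/2$. Sample independent radii $y_k$ uniformly from $(0,\eta_k]$. Let $U_0=U$, and for $k=1,\dots,K$ obtain $U_k$ from $U_{k-1}$ by Lemma~\ref{lem:ball} with radius $y_k$ and error $\xi^2$. Set $\blur(U)=U_K$. The inclusions hold because $\sum_k\eta_k\le\eta$.

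Since $y_K<\eta/n$, the set $U_K$ consists of exactly the nodes at distance zero from $U_{K-1}$. It therefore cuts no edge of weight zero. For $w>\eta_1$ there is nothing to prove. So consider an edge $(u,v)$ with $\eta/n\le w\le\eta_1$, and let $x_k$ be the distance between $\{u,v\}$ and $U_{k-1}$. If $U_K$ cuts the edge, then for every $k$
\begin{equation}\label{eq:window}
x_k-\frac{\xi}{1-\xi}\,\eta_k\;\le\; y_k\;\le\; x_k+w+\xi^2\eta_k .
\end{equation}
Indeed, if the first inequality fails, then neither endpoint is reached in this or any later stage. If the second fails, then both endpoints belong to $U_k$. The value $x_k$ is determined by $y_1,\dots,y_{k-1}$. Conditioned on these radii, \eqref{eq:window} has probability at most $\xi+3\xi^2+w/\eta_k$.

Let $k^*<K$ be the largest index with $\eta_{k^*}\ge w$. For $k=k^*$ the conditional probability is at most $4w/\eta_{k^*}$, because $\xi<w/\eta_{k^*}$. For $k<k^*$ we write the bound as $\xi(1+3\xi+w/\eta_{k+1})$. We have $\xi K\le2$ and $\sum_{k<k^*}w/\eta_{k+1}\le2$. Hence the edge is cut with probability at most $e^8\xi^{k^*-1}\cdot4w/\eta_{k^*}=8e^8w/\eta$.
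\end{proof}

\subsection{Decremental Partitions}

Fix a scale $R\ge1$. Let $G_R$ be obtained from $G$ by setting all weights that are at most $R/(4n)$ to zero. Its distance function $d_R$ satisfies
\begin{equation}\label{eq:dR}
d_R\le d_G\le d_R+R/4 .
\end{equation}
In this subsection, balls without a subscript and all applications of Lemmas~\ref{lem:ball} and~\ref{lem:blur} refer to $G_R$. We first describe one \emph{round}, whose \emph{outcome} at each node is either a nearby center or the failure symbol $\bot$.

Let $\theta=c_0/\log n$, $t_0=0$, and $t_j=\min\{1,(1+\theta)^{j-1}\theta/n\}$ for $j\ge 1$. Let $J$ be the first index with $t_J=1$. Since $J=O(\theta^{-1}\log(n/\theta))$, we can fix the constant $c_0>0$ so that $2J\theta^2\le1/2$, and then $J=O(\log^2 n)$. Each node $z$ draws an independent uniform priority $\tau_z\in(0,1]$. The $j$-th \emph{group} is $A_j=\{z: t_{j-1}<\tau_z\le t_j\}$. We also draw $r$ uniformly from $[R,2R]$ and set
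\[
\eta=\frac{R}{4J},\qquad r_j=r+4(J-j)\eta\quad(1\le j\le J).
\]
Thus $r_j\ge R$ and $r_j+4\eta\le3R$, and $r_j+4\eta\le r_{j'}$ whenever $j'<j$.

Give the nodes distinct identifiers of $\lceil\log n\rceil$ bits. Let $A_{j,b,\beta}$ be the set of nodes in $A_j$ whose $b$-th bit equals $\beta$. Using Lemma~\ref{lem:ball} with error $1/(12J)$, we maintain shrinking sets $X^0_j$ and $Q_{j,b,\beta}$ with
\begin{gather*}
\ball(A_j,r_j)\subseteq X_j^0\subseteq\ball(A_j,r_j+\eta),\\
\ball(A_{j,b,\beta},r_j+2\eta)\subseteq Q_{j,b,\beta}\subseteq\ball(A_{j,b,\beta},r_j+3\eta).
\end{gather*}
Using Lemma~\ref{lem:blur} with parameter $\eta$ and fresh randomness, we maintain the shrinking sets
\[
X_j=\blur(X_j^0),\qquad Y_j=\blur\Big(\bigcup_b\,(Q_{j,b,0}\cap Q_{j,b,1})\Big).
\]
Two distinct nodes differ in some bit. Therefore, for every node $v$,
\begin{align}
|A_j\cap\ball(v,r_j)|\ge1\;&\Longrightarrow\; v\in X_j\;\Longrightarrow\;|A_j\cap\ball(v,r_j+2\eta)|\ge1,\label{eq:X}\\
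|A_j\cap\ball(v,r_j+2\eta)|\ge2\;&\Longrightarrow\; v\in Y_j\;\Longrightarrow\;|A_j\cap\ball(v,r_j+4\eta)|\ge2.\label{eq:Y}
\end{align}

Let $j(v)$ be the least $j$ with $v\in X_j$. It exists because $v$ itself belongs to a group. If $v\in Y_{j(v)}$, the outcome at $v$ is $\bot$. Otherwise, for $j=j(v)$, there is exactly one node $z\in A_j\cap\ball(v,r_j+2\eta)$, and the outcome is $z$. In this case, for every $b$, the node $v$ lies in exactly one of $Q_{j,b,0}$ and $Q_{j,b,1}$, namely the one given by the $b$-th bit of $z$. So the outcome at $v$ can be read off from the list of maintained sets that contain $v$.

\begin{lemma}\label{lem:fail}
The outcome at a node $v$ is $\bot$ with probability at most $1/2$.
\end{lemma}

\begin{proof}
Condition on $r$. If the outcome is $\bot$ and $j=j(v)$, then by \eqref{eq:X} and \eqref{eq:Y} the set $\ball(v,r_j+4\eta)$ contains two nodes of $A_j$ and no node of an earlier group. For $j=1$ this has probability at most $\binom n2(\theta/n)^2\le\theta^2$. For $j\ge2$, let $k$ be the size of the ball and let $t=t_{j-1}$. The probability is then at most
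\[
\binom k2(\theta t)^2(1-t)^{k-2}\le\frac{e^2}{2}\,\theta^2(kt)^2e^{-kt}\le2\theta^2 .
\]
Summing over $j$ gives at most $2J\theta^2\le1/2$.
\end{proof}

For an edge $e=(u,v)$ of the current graph, define its \emph{growth} at scale $R$ by
\[
\Gamma_e(R)=\ln\frac{|\ball_G(\{u,v\},4R)|}{|\ball_G(\{u,v\},R/2)|}.
\]

\begin{lemma}\label{lem:round}
If $e=(u,v)$ has weight $w\le R/2$ in $G_R$, then the outcomes at $u$ and $v$ differ with probability $O(\Gamma_e(R)\,w/R)$.
\end{lemma}

\begin{proof}
Order the nodes by $\delta(z)=d_R(z,\{u,v\})$, breaking ties by identifier. Call a node \emph{prominent} if at most one earlier node has a smaller priority. The $k$-th node is prominent with probability at most $2/k$.

Suppose that the outcomes differ, and let $j=\min\{j(u),j(v)\}$. Let $z_1$ be the first node of $A_j$ in our order, and let $z_2$ be the second one if it exists. One of the following cases occurs, where the inequalities follow from \eqref{eq:X}, \eqref{eq:Y}, and $d_R(u,v)\le w$.
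\begin{enumerate}
\item[(a)] $X_j$ cuts $e$. Then $r_j-w<\delta(z_1)\le r_j+2\eta$.
\item[(b)] $Y_j$ cuts $e$. Then $r_j+2\eta-w<\delta(z_2)\le r_j+4\eta$.
\item[(c)] Both endpoints lie in $X_j\setminus Y_j$ and have different centers. Then $r_j+2\eta-w<\delta(z_2)\le r_j+2\eta$.
\end{enumerate}
We \emph{blame} $z_1$ in case (a) and $z_2$ in the other cases. A blamed node $z$ satisfies $R/2<\delta(z)\le r_j+4\eta\le3R$. Neither endpoint lies in $X_{j'}$ for $j'<j$, so every node $z'$ of an earlier group has $\delta(z')>r_j+4\eta$ and comes after $z$. Nodes of later groups have larger priorities than $z$. Hence a blamed node is prominent.

Fix a node $z$ and condition on the priorities. This determines the group $j$ of $z$ and whether $z$ is prominent. In each of the cases (a) and (b), blaming $z$ confines $r$ to an interval of length at most $w+2\eta$. Conditioned also on $r$, the relevant set cuts $e$ with probability $\min\{1,O(w/\eta)\}$ by Lemma~\ref{lem:blur}. In case (c), $r$ is confined to an interval of length $w$. So $z$ is blamed with conditional probability at most
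\[
2\cdot\frac{w+2\eta}{R}\cdot\min\{1,O(w/\eta)\}+\frac wR=O\Big(\frac wR\Big).
\]
By \eqref{eq:dR}, a node with $R/2<\delta(z)\le3R$ has a position $k$ with $|\ball_G(\{u,v\},R/2)|<k\le|\ball_G(\{u,v\},4R)|$. The sum of $2/k$ over these positions is at most $2\Gamma_e(R)$.
\end{proof}

\begin{theorem}\label{thm:partition}
For every $R\ge1$ we can maintain a label for each node, in total time $m^{1+o(1)}$, with the following properties.
\begin{enumerate}
\item Two nodes with the same label are at distance at most $7R$ in $G$.
\item The endpoints of an edge $e$ of weight $w\le R/2$ have different labels with probability at most $O(\Gamma_e(R)\,w/R)+n^{-2}$. If $w\le R/(4n)$, this probability is zero.
\item The label of each node changes $O(\log^4n)$ times.
\end{enumerate}
\end{theorem}

\begin{proof}
Run $\lceil2\log n\rceil$ independent rounds. The label of $v$ consists of the number of the first round whose outcome at $v$ is not $\bot$, together with that outcome. If there is no such round, the label is the name of the component of $v$ in the subgraph of zero-weight edges of $G_R$.

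Nodes with equal labels are at distance at most $6R$ in $G_R$, so the first property follows from \eqref{eq:dR}. Suppose that the labels of the endpoints $u,v$ of $e$ differ. One possibility is that in some round $k$ the outcomes differ, while all earlier outcomes at $u$ are $\bot$. By Lemmas~\ref{lem:fail} and~\ref{lem:round}, this has probability at most $\sum_k2^{1-k}\,O(\Gamma_e(R)w/R)$. The only other possibility is that all outcomes at $u$ are $\bot$ and $e$ has positive weight in $G_R$, which has probability at most $n^{-2}$. Both probabilities vanish if $e$ has weight zero in $G_R$.

The label of $v$ is determined by its component name and by its membership in $O(J\log^2n)=O(\log^4n)$ shrinking sets. This gives the third property. We recompute the label in polylogarithmic time whenever one of these data changes, which gives the running time.
\end{proof}

\subsection{Decremental Probabilistic Tree Embedding}

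\begin{theorem}\label{thm:decremental}
There is a decremental algorithm that maintains a rooted tree embedding with expected stretch $O(\log n)$, height $O(\log(nW))$, and edge weights in $[1,8nW]$, in total time $m^{1+o(1)}\log^2(nW)$. The root path of each node of $G$ changes $O(\log^4n\log(nW))$ times, and the algorithm reports these changes. All bounds other than the stretch hold for every outcome of the random choices.
\end{theorem}

\begin{proof}
Let $K=\lceil\log(nW)\rceil$. For $0\le k<K$, let $\ell_k(v)$ be the label of $v$ given by Theorem~\ref{thm:partition} for $R=2^k$. Let $\ell_K(v)$ be the name of the component of $v$ in $G$. The forest has a Steiner node of level $k$ for each distinct sequence $(\ell_K(v),\dots,\ell_k(v))$, where $v$ ranges over the non-isolated nodes. The parent of a sequence is obtained by dropping its last entry, and $v$ is a child of its sequence of level $0$. The edges from a node of level $k$ to its children have weight $4\cdot2^k$.

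If the lowest common ancestor of two distinct nodes $u,v$ of $G$ has level $k$, then $8\cdot2^k\le d_T(u,v)\le16\cdot2^k$ and $d_G(u,v)\le7\cdot2^k$. So $T$ is a tree embedding. If moreover $k\ge1$, then $\ell_{k-1}(u)\ne\ell_{k-1}(v)$. The endpoints of an edge $e=(u,v)$ of weight $w$ always lie in the same tree, and therefore
\[
\Ex[d_T(u,v)]\le16+32\sum_{k<K}2^k\Pr[\ell_k(u)\ne\ell_k(v)] .
\]
The terms with $2^k<2w$ sum to $O(w)$. By Theorem~\ref{thm:partition}, the others sum to at most
\[
O(w)\sum_k\Gamma_e(2^k)+n^{-2}\sum_{k:\,2^k<4nw}2^k=O(w\log n),
\]
because the first sum telescopes to at most $3\ln n$.

We store the sequences in a trie and count the leaves below each trie node. When a label of $v$ changes, or $v$ becomes isolated, we move or remove $v$ in time $O(K\log n)$. This does not affect the root path of any other node of $G$, and it happens $O(K\log^4n)$ times for each $v$. The remaining claims follow.
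\end{proof}

\section{Fully Dynamic Tree Embedding}

We now apply the bootstrapping reduction of Forster, Goranci, and Henzinger~\cite[Lemma 4.1]{FGH21}. For completeness we prove it in the form that we need.

\begin{lemma}\label{lem:reduction}
Let $\mathcal A$ be the algorithm of Theorem~\ref{thm:decremental} for graphs with at most $m$ edges. Let $\alpha_{\mathcal A}$, $h$, $t_{\mathcal A}$, and $\chi\ge1$ bound its expected stretch, height, total time, and number of root path changes per node. Let $\mathcal B$ be a fully dynamic algorithm with expected stretch $\alpha_{\mathcal B}$, height $h_{\mathcal B}$, and amortized update time $u_{\mathcal B}$ for graphs with at most $m'\ge3h$ edges, whose weights may be as large as those output by $\mathcal A$. Then there is a fully dynamic algorithm for graphs with at most $m$ edges with expected stretch $\alpha_{\mathcal A}\alpha_{\mathcal B}$, height $h+h_{\mathcal B}$, and amortized update time
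\[
O\big((t_{\mathcal A}/m'+\chi\, u_{\mathcal B})\cdot h\log(mh)\big).
\]
\end{lemma}

\begin{proof}
Divide the updates into phases of length $q=\lfloor m'/(3h)\rfloor$. At the start of a phase, initialize $\mathcal A$ on the current graph and $\mathcal B$ on the empty graph. Deletions of edges that were present at the start are passed to $\mathcal A$, which maintains a forest $T_{\mathcal A}$. Let $I$ be the set of current edges that were inserted during the phase. Call a node a \emph{terminal} if it has been an endpoint of an insertion during the phase, and let $P$ be the union of the root paths of the terminals in $T_{\mathcal A}$.

The graph $H=P\cup I$ has at most $q(2h+1)\le m'$ edges. After each update we pass the changes of $H$ to $\mathcal B$, deletions first, and $\mathcal B$ maintains an embedding $T_{\mathcal B}$ of $H$ with its own Steiner nodes. The output is $T=(T_{\mathcal A}-E(P))\cup T_{\mathcal B}$.

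Let $G^+=T_{\mathcal A}\cup I$. Since $T_{\mathcal A}$ embeds a subgraph of $G$, we have $d_{G^+}\ge d_G$ on $V$. Moreover, each edge $(u,v)$ of $G$ of weight $w$ satisfies $\Ex[d_{G^+}(u,v)]\le\alpha_{\mathcal A}w$. Each component of $T_{\mathcal A}-E(P)$ contains at most one node of $P$, namely its topmost node. Thus $G^+$ consists of $H$, some pendant trees, and some separate trees, and $T$ is obtained from it by replacing $H$ with $T_{\mathcal B}$. It follows that $T$ is a forest of height at most $h+h_{\mathcal B}$ and that $d_T\ge d_{G^+}$ on $V$. The updates of $H$ do not depend on the random choices of $\mathcal B$. Conditioned on those of $\mathcal A$, we therefore have $\Ex[d_T(u,v)]\le\alpha_{\mathcal B}\,d_{G^+}(u,v)$. This proves the stretch bound.

The first $t$ updates of a phase create at most $2t$ terminals, and hence cause $O(t\chi h)$ updates of $H$. The total time of $\mathcal A$ is charged to the $q=\Omega(m'/h)$ updates of the preceding phase; in the first phase its graph is empty. We maintain $P$ by counting, for each edge, the terminals whose root path uses it, and search trees add a logarithmic factor. Removing the forest at the end of a phase costs no more than building it.
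\end{proof}

\begin{theorem}\label{thm:main}
For every integer $i\ge1$ there is a fully dynamic algorithm that maintains a rooted tree embedding of height $O(i^2\log(nW))$ with expected stretch $(O(\log n))^i$ and amortized update time $m^{1/i+o(1)}(\log(nW))^{O(i)}$. The time bound holds for every outcome of the random choices.
\end{theorem}

\begin{proof}
We may assume that $m$ is known, by restarting with a doubled bound whenever the current bound is exceeded. We may also assume $i\le\log n$, since larger values give a weaker statement.

The algorithm has $i$ levels, each of which works on a graph with at most $m\le n^2$ edges. From one level to the next, the maximum weight grows by a factor $O(m)$. So at all levels Theorem~\ref{thm:decremental} gives expected stretch $O(\log n)$, height at most some $h=O(i\log(nW))$, and $\chi=(\log(nW))^{O(1)}$.

If $m^{1/i}<3h$, then $m\le(\log(nW))^{O(i)}$, and it suffices to rerun the initialization of Theorem~\ref{thm:decremental} after every update. Otherwise let $m_k=\lceil m^{k/i}\rceil$. We define algorithms $\mathcal B_k$ for graphs with at most $m_k$ edges. Algorithm $\mathcal B_1$ reruns this initialization after every update, and $\mathcal B_k$ is obtained from $\mathcal B_{k-1}$ by Lemma~\ref{lem:reduction}. For some $L=(\log(nW))^{O(1)}$, the update times satisfy
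\[
u_1\le m^{1/i+o(1)}L,\qquad u_k\le m^{1/i+o(1)}L+L\,u_{k-1}.
\]
Each level multiplies the stretch by $O(\log n)$ and adds at most $h$ to the height. So $\mathcal B_i$ has the claimed guarantees.
\end{proof}

\section{Lower Bound}

In this section we show that a loss at every level is unavoidable. We first construct a graph that accounts for one level. We then build an update sequence from nested copies of this graph, and finally choose the parameters.

\subsection{A Graph without Simple Sparse Cuts}

Given a linear order of a set, an \emph{alternation} of a subset $S$ is a pair of consecutive elements that $S$ separates. In the following lemma, property~1 implies that for each $\sigma$ some ball around $s_\sigma$ separates $s_\sigma$ from $t_\sigma$ and cuts a $\nu_\sigma$-fraction of at most $1/\lambda$ of the edges. Property~3 says that sets with few alternations are much worse when $\lambda\gg\Lambda$.

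\begin{lemma}\label{lem:gadget}
Let $\kappa,\Lambda,\Delta,K$ be positive integers, let $\gamma\in(0,1)$, and let $N=K(4\Lambda+2)^\kappa$. Suppose that $\Lambda\ge\log N$, that $\Lambda$ divides $\Delta$, and that $64\Lambda^2/\gamma\le\Delta\le K$. Then there are a connected unweighted graph $B$ with $|V(B)|\le|E(B)|\le2\Delta N$ and a finite set $\Sigma$ of \emph{routes}, where each route $\sigma$ comes with two nodes $s_\sigma,t_\sigma$ and a probability distribution $\nu_\sigma$ on $E(B)$, such that the following hold.
\begin{enumerate}
\item For every route, $d_B(s_\sigma,t_\sigma)\ge\lambda$, where $\lambda=\frac\Lambda4\sqrt{\kappa/\ln\Delta}$.
\item For every edge $e$, the average of $\nu_\sigma(e)$ over $\sigma\in\Sigma$ is at most $2/|E(B)|$.
\item For every linear order of $V(B)$, at most $\gamma|\Sigma|$ routes are exceptional. Here $\sigma$ is \emph{exceptional} if some set $S$ with at most $K$ alternations separates $s_\sigma$ from $t_\sigma$ and has $\nu_\sigma(\partial S)<1/(8\Lambda)$.
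\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=2\Lambda+1$ and $M=2^\kappa K$. For every point $x$ of the torus $\mathbb Z_q^\kappa$, create a \emph{cloud} $C_x$ of $M$ nodes and a \emph{hub} $h_x$. There are $N$ cloud nodes in total. Join each node of $C_x$ to $h_x$ by $\Delta/\Lambda$ paths of length $\Lambda$ with new inner nodes. We call these paths \emph{spokes}. Two clouds $C_x$ and $C_{x+\omega}$ with $\omega\in\{-1,1\}^\kappa$ are \emph{adjacent}. Join each pair of nodes from adjacent clouds by an edge, called a \emph{link}, independently with probability $p=\Delta/(2^\kappa M)$. The expected number of links between two adjacent clouds is $\mu=pM^2=\Delta K$.

A route is a pair $\sigma=(x,\omega)\in\mathbb Z_q^\kappa\times\{-1,1\}^\kappa$, so $|\Sigma|=N/K$. It visits the distinct points $x_k=x+k\omega$ for $0\le k\le\Lambda$, and we set $s_\sigma=h_{x_0}$ and $t_\sigma=h_{x_\Lambda}$. There are $N/(2K)$ pairs of adjacent clouds, and each pair is consecutive on exactly $2\Lambda$ routes. We describe three events, each of which fails with probability less than $1/4$, and which together imply the lemma.

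\medskip\noindent\emph{Edge counts.} The first event is that every two adjacent clouds are joined by at least $\mu/2$ and at most $2\mu$ links. By the Chernoff bound it fails with probability at most $Ne^{-\mu/8}\le2^\Lambda e^{-8\Lambda^2}<1/4$. If it holds, there are at most $\Delta N$ links, in addition to the $\Delta N$ spoke edges. Since $q$ is odd, the sign vectors generate $\mathbb Z_q^\kappa$, so $B$ is connected. It contains a cycle, and so $|V(B)|\le|E(B)|$.

For a route $\sigma$, give mass $1/\mu$ to each link between consecutive clouds of $\sigma$, and mass $\Lambda/(\Delta M)$ to each edge on a spoke of $s_\sigma$ or $t_\sigma$. The total mass is between $2\Lambda$ and $4\Lambda$. Let $\nu_\sigma$ be the normalized mass. The average of $\nu_\sigma(e)$ is at most
\[
\frac{2\Lambda K}{N}\cdot\frac1\mu\cdot\frac1{2\Lambda}=\frac1{\Delta N}\quad\text{for a link,}\qquad
\frac2{q^\kappa}\cdot\frac{\Lambda}{\Delta M}\cdot\frac1{2\Lambda}=\frac1{\Delta N}\quad\text{for a spoke edge.}
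\]
This proves property~2.

\medskip\noindent\emph{Distances.} Traversing a link from $C_x$ to $C_{x+\omega}$ has \emph{displacement} $\omega\in\mathbb Z^\kappa$, and the displacement of a path is the sum over its links. Let $c_1=4\sqrt{\ln\Delta}$. The second event is that, for all $\ell\ge1$, every simple path that consists of $\ell$ links has a displacement of Euclidean norm at most $c_1(\ell+\Lambda)$.

Let $y$ be a sum of $\ell$ independent uniform vectors from $\{-1,1\}^\kappa$. The even moments of each coordinate are at most those of a Gaussian of variance $\ell$, so $\Ex[\exp(\|y\|^2/(4\ell))]\le2^{\kappa/2}$. By Markov's inequality,
\[
\Pr[\|y\|>c_1(\ell+\Lambda)]\le2^{\kappa/2}\Delta^{-4(\ell+\Lambda)} .
\]
For each sequence of $\ell$ sign vectors, the expected number of simple paths that follow it is at most $N(pM)^\ell=N\Delta^\ell2^{-\kappa\ell}$. The expected number of violating paths with $\ell$ links is therefore at most $N2^{\kappa/2}\Delta^{\ell-4(\ell+\Lambda)}\le\Delta^{-3\ell}$, where we used $N2^{\kappa/2}\le N^2\le4^\Lambda$. The sum over $\ell$ is less than $1/4$.

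Suppose that the event holds, and split a shortest path from $s_\sigma$ to $t_\sigma$ at the hubs that it visits. Each part consists of a spoke, some number $\ell$ of links, and another spoke, and has length $\ell+2\Lambda$. So the norm of the total displacement is at most $c_1\,d_B(s_\sigma,t_\sigma)$. On the other hand, each of its coordinates is congruent to $\pm\Lambda$ modulo $2\Lambda+1$, so the norm is at least $\Lambda\sqrt\kappa$. This proves property~1.

\medskip\noindent\emph{Cuts.} For a route $\sigma$ and a set $S$ of cloud nodes, let $\phi_k=|S\cap C_{x_k}|/M$ and
\[
\cost_\sigma(S)=(1-\phi_0)+\phi_\Lambda+\frac1\mu\,\big|\{\text{links between consecutive clouds of $\sigma$ that are cut by }S\}\big| .
\]
For fixed $S$, the links between $C_{x_{k-1}}$ and $C_{x_k}$ contribute $\phi_{k-1}(1-\phi_k)+\phi_k(1-\phi_{k-1})\ge\phi_{k-1}-\phi_k$ in expectation. Hence $\Ex[\cost_\sigma(S)]\ge1$.

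A \emph{strategy} consists of a linear order of the cloud nodes, a set $\Sigma'$ of at least $\gamma|\Sigma|$ routes, and for each $\sigma\in\Sigma'$ a set $S_\sigma$ of cloud nodes with at most $K$ alternations. The number of strategies is at most
\[
N!\cdot2^{N/K}\cdot(2N^K)^{N/K}\le N^{3N}\le e^{3\Lambda N}.
\]
The third event is that every strategy has $\sum_{\sigma\in\Sigma'}\cost_\sigma(S_\sigma)>|\Sigma'|/2$. For a fixed strategy, this sum is a non-negative constant plus a sum of independent random variables with values in $[0,2\Lambda/\mu]$, one for each potential link. Its mean is at least $|\Sigma'|$. By the Chernoff bound, it is at most $|\Sigma'|/2$ with probability at most
\[
\exp\Big(-\frac{|\Sigma'|\mu}{16\Lambda}\Big)\le\exp\Big(-\frac{\gamma\Delta N}{16\Lambda}\Big)\le e^{-4\Lambda N}.
\]
So the third event fails with probability at most $e^{-\Lambda N}<1/4$.

Now fix an order of $V(B)$, and let $S$ witness that $\sigma$ is exceptional. By taking the complement we may assume $s_\sigma\in S$ and $t_\sigma\notin S$. Let $S_\sigma$ be the set of cloud nodes in $S$. It has at most $K$ alternations in the induced order of the cloud nodes. The set $S$ cuts an edge on each spoke from $s_\sigma$ to a node outside $S$, and on each spoke from $t_\sigma$ to a node in $S$. Thus $\cost_\sigma(S_\sigma)$ is at most the mass of $\partial S$, which is less than $4\Lambda/(8\Lambda)=1/2$. If more than $\gamma|\Sigma|$ routes were exceptional, we would obtain a strategy that contradicts the third event. This proves property~3.
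\end{proof}

\subsection{The Update Sequence}

Fix an integer $j\ge1$, a graph $B$ from Lemma~\ref{lem:gadget}, and a $4$-regular graph $F$ of girth $g\ge4$.

\paragraph{Blocks.} We arrange the nodes in a fixed hierarchy of \emph{blocks}. A block of level $0$ is a single node. For $1\le\ell\le j$, a block of level $\ell$ consists of its own copy of $V(B)$, whose nodes are its \emph{junctions}, and of one child block of level $\ell-1$ for each edge of $B$. The single \emph{top block} consists of a copy of $V(F)$ and one child block of level $j$ for each edge of $F$. The number of blocks of level $\ell$ is
\[
b_\ell=|E(F)|\cdot|E(B)|^{j-\ell}.
\]
Each block $Z$ other than the top block stands for an edge between two junctions $a(Z),a'(Z)$ of its parent.

To \emph{attach} a block $Z$ of level $\ell\ge1$, we draw a fresh uniform route $\sigma(Z)$ and let $s(Z),t(Z)$ be the junctions of $Z$ that correspond to $s_{\sigma(Z)},t_{\sigma(Z)}$. We then insert the two edges $(a(Z),s(Z))$ and $(t(Z),a'(Z))$, called the \emph{connectors} of $Z$. A block of level $0$ is attached in the same way, with $s(Z)=t(Z)$ being its only node. Connectors have weight one and are the only edges ever inserted. There are at most $3b_0$ nodes, and at most $4b_0$ edges at any time.

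\paragraph{Epochs.} For $0\le\ell\le j$, an \emph{$\ell$-epoch} consists of three steps:
\begin{enumerate}
\item Attach all blocks of level $\ell$.
\item If $\ell<j$, perform $|E(B)|$ many $(\ell+1)$-epochs, one after the other.
\item Delete the connectors inserted in the first step.
\end{enumerate}
The update sequence is a single $0$-epoch. It contains $b_0/b_\ell$ many $\ell$-epochs, and so it has $4(j+1)b_0\le8jb_0$ updates. It is chosen independently of the random choices of the algorithm.

\begin{lemma}\label{lem:composition}
Suppose that an algorithm has expected stretch $\alpha$ and amortized recourse $\rho\ge1$ on these sequences, and that $B$ was constructed with $\gamma=(8\Lambda)^{-j}/16$ and $K\ge34j^22^j\rho/\gamma$. Then
\[
\alpha\ge\frac g{576}\Big(\frac{\lambda}{8\Lambda}\Big)^j .
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is finite. Then, almost surely, two nodes of the graph lie in the same tree of the forest if and only if they are connected in the graph.

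Choose a $j$-epoch uniformly at random. For each $\ell$, the \emph{chosen} $\ell$-epoch is the one that contains it, and it is uniform among the $\ell$-epochs. From now on, routes and connectors refer to the chosen epochs. For $1\le\ell\le j$, let $T_\ell$ be the forest just before the chosen $\ell$-epoch. At that time each block of level $\ell$ is a connected component of the graph, and the routes of levels $\ell,\dots,j$ have not yet been drawn. Let $G$ and $T=T_{j+1}$ be the graph and the forest just after the insertions of the chosen $j$-epoch.

Let $\mathcal E_k$ be the event that $|E(T_k)\setminus E(T_{k+1})|\le16j^2\rho\, b_k$, and let $\mathcal E=\mathcal E_1\cap\dots\cap\mathcal E_j$. With probability at least $1/2$, at most $8j\rho b_0$ edges are removed during the whole sequence. In that case the average number of removals during a $k$-epoch is at most $8j\rho b_k$. By Markov's inequality over the choice of the epoch, each $\mathcal E_k$ then fails with probability at most $1/(2j)$. Hence $\Pr[\mathcal E]\ge1/4$.

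Next we sample a chain of blocks, using fresh randomness. Let $Z_j$ be a uniform block of level $j$. For $\ell=j,\dots,1$, let $Z_{\ell-1}$ be the child of $Z_\ell$ that stands for an edge drawn from $\nu_{\sigma(Z_\ell)}$.

\medskip\noindent\emph{A random cut.} By property~1 of Lemma~\ref{lem:gadget} and induction, a path from $a(Z)$ to $a'(Z)$ through a block $Z$ of level $\ell$ has length at least $\lambda^\ell$. So the junctions of the top block satisfy $d_T\ge d_G\ge\lambda^jd_F$.

Let $L=g\lambda^j/6$. We chop $T$ at random depths, as in~\cite{KPR93}. Root each tree and draw $\zeta$ uniformly from $[0,L)$. Mark an edge whose endpoints are at distances $x\le y$ from the root if $(x,y]$ meets $\zeta+L\mathbb Z$. An edge of weight $w$ is marked with probability at most $w/L$. Removing the marked edges leaves pieces of diameter at most $2L$. The top junctions in one piece thus lie in a ball of radius $g/3$ of $F$. Since $2g/3+1<g$, they induce a forest in $F$. Consequently at most $|V(F)|=|E(F)|/2$ edges of $F$ have both endpoints in the same piece.

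If the path in $T$ from $a(Z_j)$ to $a'(Z_j)$ contains a marked edge, remove the first such edge from $T$ and let $S$ be the resulting component of $a(Z_j)$. Otherwise let $S=\emptyset$. The set $S$ cuts at most one edge of $T$, and it depends only on $T$, $\zeta$, and $Z_j$. Since $Z_j$ is uniform and independent of $\mathcal E$, $T$, and $\zeta$,
\begin{equation}\label{eq:top}
\Pr[\mathcal E\text{ holds and $S$ separates }a(Z_j),a'(Z_j)]\ge1/8 .
\end{equation}

The set $S$ can cut an edge $(u,v)$ of $G$ only if the path from $u$ to $v$ in $T$ contains a marked edge. Given $T$, this has probability at most $d_T(u,v)/L$. The update sequence, the chosen epoch, and the chain are independent of the random choices of the algorithm, so the stretch guarantee applies after conditioning on them. With $\beta=2\alpha/L$ we obtain, for $0\le \ell\le j$,
\begin{equation}\label{eq:connector}
\Pr[S\text{ cuts a connector of }Z_\ell]\le\beta .
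\end{equation}
Let $p_\ell$ be the probability that $\mathcal E$ holds and $S$ separates $s(Z_\ell)$ from $t(Z_\ell)$. Then $p_0=0$. If $S$ separates $a(Z)$ from $a'(Z)$, then it cuts a connector of $Z$ or separates $s(Z)$ from $t(Z)$. So \eqref{eq:top} and \eqref{eq:connector} give $p_j\ge1/8-\beta$.

\medskip\noindent\emph{Descending one level.} We claim that, for $1\le\ell\le j$,
\begin{equation}\label{eq:descent}
p_{\ell-1}\ge\frac{p_\ell-2\gamma}{8\Lambda}-\beta .
\end{equation}
Each block $Z$ of level $\ell$ lies in its own tree of $T_\ell$. Order the junctions of $Z$ by their first visits in an Euler tour of this tree, chosen as a function of $T_\ell$. The choice of $Z_\ell$ involves only routes of levels above $\ell$. Therefore $\sigma(Z_\ell)$ is uniform given $T_\ell$ and $Z_\ell$, and it is exceptional for the order of $Z_\ell$ with probability at most $\gamma$.

Let $r(Z)$ be the number of edges of the tree of $Z$ in $T_\ell$ that are missing from $T$. The set $S$ cuts at most $r(Z)+1$ edges of this tree, and the Euler tour uses each edge twice. So $S$ has at most $2r(Z)+2$ alternations on the junctions of $Z$.

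Each edge counted by $r(Z_\ell)$ lies in $E(T_k)\setminus E(T_{k+1})$ for some $k$ with $\ell\le k\le j$. Fix $k$, and condition on the chosen epoch and on the history up to the time of $T_{k+1}$. This determines $T_\ell$, $T_k$, $T_{k+1}$, and $\mathcal E_k$, while the routes of levels above $k$ are still independent and uniform. By property~2 of Lemma~\ref{lem:gadget}, $Z_k$ equals any given block with conditional probability at most
\[
\frac1{b_j}\Big(\frac2{|E(B)|}\Big)^{j-k}=\frac{2^{j-k}}{b_k}.
\]
An edge of $T_\ell$ belongs to the tree of at most one block $Z$ of level $\ell$. It can be counted by $r(Z_\ell)$ only if $Z_k$ is the block of level $k$ that contains $Z$. Hence
\[
\Ex[r(Z_\ell)\mathbf 1_{\mathcal E}]\le\sum_{k=\ell}^j16j^2\rho\,b_k\cdot\frac{2^{j-k}}{b_k}\le16j^22^j\rho .
\]
By Markov's inequality, the probability that $\mathcal E$ holds and $2r(Z_\ell)+2>K$ is at most $34j^22^j\rho/K\le\gamma$.

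So, with probability at least $p_\ell-2\gamma$, the event $\mathcal E$ holds, the route $\sigma(Z_\ell)$ is not exceptional, and $S$ separates $s(Z_\ell)$ from $t(Z_\ell)$ with at most $K$ alternations. All of this is determined before $Z_{\ell-1}$ is drawn. By property~3, $S$ then separates $a(Z_{\ell-1})$ from $a'(Z_{\ell-1})$ with conditional probability at least $1/(8\Lambda)$. Together with \eqref{eq:connector}, this proves \eqref{eq:descent}.

\medskip
We rewrite \eqref{eq:descent} as $p_\ell\le2\gamma+8\Lambda(\beta+p_{\ell-1})$. Starting from $p_0=0$, this gives
\[
\frac18-\beta\le p_j\le2(8\Lambda)^{j-1}(2\gamma+8\Lambda\beta)\le\frac1{16}+2\beta(8\Lambda)^j .
\]
Hence $\beta\ge(8\Lambda)^{-j}/48$, and the lemma follows from $\alpha=\beta g\lambda^j/12$.
\end{proof}

\subsection{The Trade-Off}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$, all $\eps\in(0,1)$, and all integers $j$ with $1\le j\le c\sqrt{\eps\log n}/\log\log n$. Every fully dynamic algorithm that maintains a tree embedding of unweighted graphs with $n$ nodes and at most $n$ edges with amortized recourse at most $n^{(1-\eps)/j}$ has expected stretch at least
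\[
c\,\eps\log n\cdot\left(\frac{c\sqrt{\eps\log n}}{j\log\log n}\right)^{j}.
\]
\end{theorem}

\begin{proof}
Let $\rho=n^{(1-\eps)/j}$ and $P=n^{\eps/(4j)}$, and set
\[
\Lambda=\lceil\log n\rceil,\quad\gamma=\frac{(8\Lambda)^{-j}}{16},\quad\Delta=\frac{64\Lambda^2}{\gamma},\quad K=\lfloor\rho P\rfloor,\quad\kappa=\left\lfloor\frac{\log P}{\log(4\Lambda+2)}\right\rfloor .
\]
Then $\Delta$ is an integer multiple of $\Lambda$, and $\log\Delta=O(j\log\log n)$. The assumption on $j$ gives $\log P\ge j(\log\log n)^2/(4c^2)$. For small enough $c$ we therefore have $P\ge\max\{2\Delta,\,68j^22^j/\gamma\}$ and $\kappa\ge1$. It follows that $K\ge\max\{\Delta,\,34j^22^j\rho/\gamma\}$ and $N=K(4\Lambda+2)^\kappa\le\rho P^2\le n$. So the parameters satisfy the conditions of Lemmas~\ref{lem:gadget} and~\ref{lem:composition}, and
\[
|E(B)|^j\le(2\Delta N)^j\le(\rho P^3)^j=n^{1-\eps/4}.
\]

For every $g$ there is a $4$-regular graph with girth at least $g$ and $2^{O(g)}$ nodes~\cite{ES63}. Since $\eps\log n\ge1/c^2$, we can choose $F$ with at most $n^{\eps/4}/4$ edges and girth $g=\Omega(\eps\log n)$, where $g\ge4$. Then $4b_0\le n$, so the update sequence uses at most $n$ nodes and at most $n$ edges at any time. Finally, $\kappa=\Omega(\eps\log n/(j\log\log n))$, and so
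\[
\frac\lambda{8\Lambda}=\frac1{32}\sqrt{\frac\kappa{\ln\Delta}}=\Omega\left(\frac{\sqrt{\eps\log n}}{j\log\log n}\right).
\]
The theorem follows from Lemma~\ref{lem:composition}, after decreasing $c$ if necessary.
\end{proof}

\begin{corollary}\label{cor:lower}
The following hold for every fully dynamic tree embedding algorithm, already on unweighted graphs with at most $n$ edges.
\begin{enumerate}
\item For all constants $i\ge2$ and $\eps>0$, amortized update time $O(n^{1/(i-1)-\eps})$ implies expected stretch $\Omega\big((\log n)^{(i+1)/2}/(\log\log n)^{i-1}\big)$.
\item Expected stretch $O(\log n)$ requires amortized update time $n^{1-o(1)}$, and polylogarithmic expected stretch requires amortized update time $n^{\Omega(1)}$.
\item The expected stretch or the amortized update time is $2^{\Omega(\sqrt{\log n}/\log\log n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:lower} with $j=i-1$. The second follows from the first, with $i=2$ and with a large constant $i$, respectively. For the third, take $\eps=1/2$ and $j=\lfloor c\sqrt{\eps\log n}/(2\log\log n)\rfloor$. Then the recourse exceeds $n^{1/(2j)}\ge2^j$, or the expected stretch is at least $2^j$.
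\end{proof}

\end{document}
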